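\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\e{\varepsilon}
\newcommand{\sr}{S^{n-1}}
\newcommand{\Rad}{\mathcal{R}_{n-k}}

\begin{document}

\title[A short proof of stability and slicing inequalities]
{A short proof of the stability and slicing inequalities
for intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a generalized $k$-intersection body in $\R^n$, let $L$ be a
star body, and let $\mu$ be a measure with continuous density.
Koldobsky and Ma proved that the inequalities
$\mu(K\cap H)\le\mu(L\cap H)+\e$, for all subspaces $H$ of codimension
$k$, imply
$$\mu(K)\le\mu(L)+\frac n{n-k}\,c_{n,k}\,|K|^{k/n}\e,$$
where $c_{n,k}=|B_2^n|^{(n-k)/n}/|B_2^{n-k}|$. We derive this sharp
estimate from one pointwise inequality, applied once: a function that
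is non-negative on $K$ and non-positive outside $K$ can only increase
when multiplied by $\|x\|_K^{-k}$. The error $\e$ is built into the
function by means of a ball with the same volume as $K$, so it needs no
estimate of its own. The same lemma gives the stronger stability
theorem for volume.
\end{abstract}
\maketitle

\section{Introduction}

Busemann and Petty \cite{BP} asked whether, of two origin-symmetric
convex bodies in $\R^n$, the one with smaller central hyperplane
sections must have smaller volume. This is so exactly when $n\le4$; the
history can be found in \cite{K1}. Lutwak \cite{L} tied the question to
intersection bodies, and Zhang \cite{Zh} tied its analogue in
codimension $k$ to generalized $k$-intersection bodies, whose
definition we recall in Section 2. For sections of dimension greater
than three the lower dimensional problem has a negative answer
\cite{BZ}. For dimensions two and three an affirmative answer is given
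in the recent preprint \cite{LLX}.

This note concerns stability in the affirmative direction. Throughout,
$1\le k<n$, the letter $H$ stands for an element of the Grassmannian
$G(n,n-k)$ of $(n-k)$-dimensional subspaces, $|A|$ is the volume of $A$
in the appropriate dimension, $B_2^n$ is the unit Euclidean ball, and
$$c_{n,k}=|B_2^n|^{\frac{n-k}n}\big/|B_2^{n-k}|.$$
The following result is due to Koldobsky \cite{K2} for $k=1$ and to
Koldobsky and Ma \cite{KM} in general.

\begin{thm}\label{thm:vol}
Let $K$ be a generalized $k$-intersection body and $L$ a star body in
$\R^n$, and let $\e\ge0$. If $|K\cap H|\le|L\cap H|+\e$ for all $H$,
then
$$|K|^{\frac{n-k}n}\le|L|^{\frac{n-k}n}+c_{n,k}\,\e.$$
\end{thm}

Zvavitch \cite{Zv} discovered that the solution of the Busemann-Petty
problem extends from volume to very general measures. Fix a continuous
function $f\ge0$ on $\R^n$, and write $\mu(A)=\int_Af$ and
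$\mu(A\cap H)=\int_{A\cap H}f$, the second integral being taken with
respect to Lebesgue measure on $H$. Our main purpose is to give a
simple proof of the next theorem. It is the main result of \cite{KM};
the case $k=1$ goes back to \cite{K3}.

\begin{thm}\label{thm:meas}
Let $K$ be a generalized $k$-intersection body in $\R^n$, let $L$ be a
star body or the empty set, and let $\e\ge0$. If
$\mu(K\cap H)\le\mu(L\cap H)+\e$ for all $H$, then
$$\mu(K)\le\mu(L)+\frac n{n-k}\,c_{n,k}\,|K|^{k/n}\e.$$
\end{thm}

In \cite{KM} the density $f$ is even and $L$ is origin-symmetric. We
have no use for these assumptions.

The proof in \cite{KM} applies a positive functional associated with
$K$ to the hypothesis, and is then left with two separate estimates.
The main terms are compared on each ray through an integral lemma of
Zvavitch. The error term is $\e$ times the total mass of the
functional; this mass is expressed as a spherical integral and bounded
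by H\"older's inequality. Theorem \ref{thm:vol} takes a second
application of H\"older's inequality. The later extensions in \cite{GK}
also rely on H\"older's inequality.

We avoid the error term altogether. Let $B$ be the centered Euclidean
ball with $|B|=|K|$, write $\e=\delta|B\cap H|$, and put
$$g=(\chi_K-\chi_L)f+\delta(\chi_K-\chi_B),$$
where $\chi_A$ is the indicator function of $A$. The second summand has
integral zero, has the same sign pattern as the first, and cancels $\e$
on every section. The whole proof of Theorem \ref{thm:meas}, written
out in Section 2, is then
$$\mu(K)-\mu(L)=\int g\le\int g\,\|x\|_K^{-k}
\le\delta\int_K\|x\|_K^{-k}=\frac n{n-k}\,\delta|K|.$$
The first inequality holds pointwise, and the second is the defining
property of $K$. Neither H\"older's inequality nor a rearrangement
inequality is needed, and the mass of the functional never appears.

Several ingredients come from earlier work. Our use of positivity is
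that of Lutwak and Zhang. The pointwise inequality is the one behind
the bathtub principle \cite[Theorem 1.14]{LL}; for
$g=(\chi_K-\chi_L)f$, its integral along a ray is Zvavitch's lemma.
Galicer, Haddad and Singer \cite{GHS} also work with a signed density
on the symmetric difference of $K$ and $L$, in comparison theorems
without an additive error. Koldobsky, Paouris and Zvavitch \cite{KPZ}
obtained the case $L=\varnothing$ by comparing $K$ with a ball and
invoking a lemma of Milman and Pajor \cite{MP}. For non-negative $g$,
our Lemma \ref{lem:main} is a case of the quotient inequality of
Giannopoulos, Koldobsky and Zvavitch \cite{GKZ}. What we add is to let
$g$ change sign in that inequality, and to observe that the summand
$\delta(\chi_K-\chi_B)$ then delivers both theorems with their sharp
constants.

The stability theorems were motivated by Bourgain's slicing problem,
which for volume has since been solved by Klartag and Lehec \cite{KL}.
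We recall their consequences from \cite{KM}. Applying each theorem to
the pairs $(K,L)$ and $(L,K)$, with $\e$ equal to the largest
discrepancy between sections, gives the difference inequalities.

\begin{cor}\label{cor:diff}
For generalized $k$-intersection bodies $K$ and $L$ in $\R^n$,
$$\Big||K|^{\frac{n-k}n}-|L|^{\frac{n-k}n}\Big|
\le c_{n,k}\max_H\big||K\cap H|-|L\cap H|\big|,$$
and, with $V=\max\{|K|,|L|\}$,
$$|\mu(K)-\mu(L)|\le\frac n{n-k}\,c_{n,k}\,V^{k/n}
\max_H|\mu(K\cap H)-\mu(L\cap H)|.$$
\end{cor}

The case $L=\varnothing$ of Theorem \ref{thm:meas} is the slicing
inequality for measures.

\begin{cor}\label{cor:slice}
Every generalized $k$-intersection body $K$ in $\R^n$ satisfies
$$\mu(K)\le\frac n{n-k}\,c_{n,k}\,|K|^{k/n}\max_H\mu(K\cap H).$$
\end{cor}

As in \cite{KM}, densities concentrated near the sphere show that the
constant cannot be lowered. Take $K=B_2^n$, $L=tB_2^n$ and
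$f(x)=\max\{|x|_2-t,0\}$, where $0<t<1$ and $|x|_2$ is the Euclidean
norm. Then $f$ vanishes on $L$, and for every $H$
$$\frac{\mu(K)}{\mu(K\cap H)}
=\frac{n|B_2^n|\int_t^1r^{n-1}(r-t)\,dr}
{(n-k)|B_2^{n-k}|\int_t^1r^{n-k-1}(r-t)\,dr}
\ge t^k\,\frac n{n-k}\,c_{n,k}\,|K|^{k/n}.$$
Letting $t\to1$ proves sharpness in both Theorem \ref{thm:meas} and
Corollary \ref{cor:slice}.

\section{Stability}

A \emph{star body} is a set
$K=\{r\theta:\theta\in\sr,\ 0\le r\le\rho_K(\theta)\}$ whose
\emph{radial function} $\rho_K$ is positive and continuous on $\sr$.
Its Minkowski functional is $\|r\theta\|_K=r/\rho_K(\theta)$. In polar
coordinates,
\begin{equation}\label{eq:polar}
|K|=\frac1n\int_{\sr}\rho_K^n,\qquad
|K\cap H|=\frac1{n-k}\int_{\sr\cap H}\rho_K^{n-k}.
\end{equation}

The spherical Radon transform of $\varphi\in C(\sr)$ is the function
$\Rad\varphi(H)=\int_{\sr\cap H}\varphi$ on $G(n,n-k)$. Following Zhang
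\cite{Zh}, an origin-symmetric star body $K$ is a \emph{generalized
$k$-intersection body} if there is a positive continuous linear
functional $\nu$ on the range of $\Rad$ such that
$\int_{\sr}\rho_K^k\varphi=\nu(\Rad\varphi)$ for all
$\varphi\in C(\sr)$. All we need from this definition is that, for
continuous $\varphi$,
\begin{equation}\label{eq:pos}
\int_{\sr\cap H}\varphi\le0\ \text{ for all }H
\quad\Longrightarrow\quad\int_{\sr}\rho_K^k\,\varphi\le0.
\end{equation}

\begin{lem}\label{lem:main}
Let $K$ be a generalized $k$-intersection body, and let $g$ be a finite
sum of functions $h\chi_M$, with $h$ continuous on $\R^n$ and $M$ a
star body. Assume that $g\ge0$ on $K$ and $g\le0$ outside $K$. If
$\lambda\in\R$ and $\int_Hg\le\lambda|K\cap H|$ for all $H$, then
$$\int_{\R^n}g\le\frac n{n-k}\,\lambda|K|.$$
\end{lem}

\begin{proof}
The function $\psi(\theta)=\int_0^\infty r^{n-k-1}g(r\theta)\,dr$ is
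continuous on $\sr$, since each $h$ and each $\rho_M$ is continuous,
and $\int_{\sr\cap H}\psi=\int_Hg$. The sign condition says that
$r^kg(r\theta)\le\rho_K^k(\theta)g(r\theta)$ for all $r>0$ and
$\theta\in\sr$. Therefore
$$\int_{\R^n}g=\int_{\sr}\int_0^\infty r^{n-1}g(r\theta)\,dr\,d\theta
\le\int_{\sr}\rho_K^k\,\psi
\le\frac\lambda{n-k}\int_{\sr}\rho_K^n.$$
The last step is \eqref{eq:pos} for
$\varphi=\psi-\frac\lambda{n-k}\rho_K^{n-k}$, whose integral over
$\sr\cap H$ equals $\int_Hg-\lambda|K\cap H|\le0$. It remains to recall
that $\int_{\sr}\rho_K^n=n|K|$.
\end{proof}

For any set $A$, the function $\chi_K-\chi_A$ is non-negative on $K$
and non-positive outside $K$. So is any combination of such functions
with non-negative coefficients, constant or not.

In both proofs below, $B$ is the centered Euclidean ball with
$|B|=|K|$. Its radius is $(|K|/|B_2^n|)^{1/n}$, so
$|B\cap H|=|K|^{(n-k)/n}/c_{n,k}$ for every $H$. Hence
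$$\e=\delta|B\cap H|,\qquad\text{where}\quad
\delta=c_{n,k}\,\e\,|K|^{-\frac{n-k}n}\ge0.$$
The two proofs are independent of each other.

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Let $M$ be the dilate of $L$ with $|M|=|K|$, so that
$|L\cap H|=a|M\cap H|$ with $a=(|L|/|K|)^{(n-k)/n}$. Put
$$g=a(\chi_K-\chi_M)+\delta(\chi_K-\chi_B).$$
Then $\int_{\R^n}g=0$, while for every $H$
$$\int_Hg=(a+\delta)|K\cap H|-|L\cap H|-\e\le(a+\delta-1)|K\cap H|.$$
Lemma \ref{lem:main} forces $1\le a+\delta$. Multiply by
$|K|^{(n-k)/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Put
$$g=(\chi_K-\chi_L)f+\delta(\chi_K-\chi_B).$$
For every $H$,
$$\int_Hg=\mu(K\cap H)-\mu(L\cap H)+\delta|K\cap H|-\e
\le\delta|K\cap H|.$$
Since $|B|=|K|$, Lemma \ref{lem:main} gives
\[
\mu(K)-\mu(L)=\int_{\R^n}g\le\frac n{n-k}\,\delta|K|
=\frac n{n-k}\,c_{n,k}\,|K|^{k/n}\e.\qedhere
\]
\end{proof}

Finally, Grinberg and Zhang \cite[Lemma 6.1]{GZ} showed that an
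intersection body (the case $k=1$ of the definition) is a generalized
$k$-intersection body for each $1\le k<n$. For intersection bodies,
therefore, the theorems and corollaries above are valid in all
codimensions.

\end{document}
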